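\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Semigroups of binary relations with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the maximal cardinality of a semigroup generated by $k$
binary relations on an $n$-element set. We show that there is a constant $\gamma$,
independent of $k$, such that this cardinality is $2^{(\gamma+o(1))n^2}$ whenever
$2\leq k\leq 2^{o(n^2)}$. The same formula counts the products of idempotent
relations. We also prove that $2/3\leq\gamma\leq 24/25$. For two generators the
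known bounds on the exponent were $1/4$, going back to Kim and Roush in 1978, and
the trivial bound $1$. The same asymptotic formula holds for the largest syntactic
monoid of a nondeterministic automaton over a fixed alphabet with at least two
letters.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The monoid $B_n$ of all binary relations on $\{1,2,\dots,n\}$, or of all Boolean
$n\times n$-matrices, is one of the basic examples of a finite semigroup, see
\cite{Ki}. Unlike the symmetric group and the full transformation monoid, it
cannot be generated by a bounded number of elements, see \cite{De,Ko,HMSW}. Many
of its interesting submonoids, however, come with short lists of generators. The
double Catalan monoid of Mazorchuk and Steinberg \cite{MS} is generated by $n-1$
idempotent relations and is counted by the $4321$-avoiding permutations. More
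generally, \cite{MS} associates to each permutation representation of a Coxeter
group a monoid of relations with one generator for each simple reflection. Further
examples are the gossip monoid, see \cite{BDF}, and the transition monoids of
nondeterministic automata. This raises the question of how large a semigroup of
relations with few generators can be.

Denote by $f(n,k)$ the maximal cardinality of a subsemigroup of $B_n$ generated by
at most $k$ elements. The number $f(n,1)$ is governed by Landau's function, see
\cite{DKR}. The case $k=2$ was taken up by Kim and Roush in \cite{KR2}. Their
construction gives $f(n,2)\geq 2^{(n-1)^2/4}$ for odd $n$, see
\cite[Theorem~7]{FK}. With four generators one easily gets all upper triangular
matrices, and hence the exponent $1/2$. In the other direction, Fleischer and
Kufleitner observe in \cite[Proposition~8]{FK} that $f(n,k)<2^{n^2}$ for fixed $k$
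and large $n$. We are not aware of any earlier upper bound of the form $2^{cn^2}$
with $c<1$. For comparison, two transformations are enough to generate almost all
of the $n^n$ transformations, see \cite{HK,KLS}.

Our main result is that there is a constant $\gamma$ such that
\begin{displaymath}
f(n,k)=2^{(\gamma+o(1))n^2}\quad\text{for}\quad 2\leq k\leq 2^{o(n^2)},
\qquad\text{and}\qquad \frac{2}{3}\leq\gamma\leq\frac{24}{25}.
\end{displaymath}
Moreover, we identify a semigroup which is extremal on this scale. It is the
submonoid $\cE_n$ generated by the regular elements of $B_n$. In particular, no
choice of $2^{o(n^2)}$ generators gives a larger exponent than two explicit
generators do. We do not determine the exact value of $\gamma$, and we do not know
whether it equals $2/3$.

The main step is to show that a semigroup $S\subseteq B_n$ with few, but otherwise
arbitrary, generators can be imitated inside $\cE_w$ for large $w$. We find a
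large subset of $S$ such that any $m^2$ of its elements can be encoded, with a
small loss, in the $m^2$ blocks of a single element of $\cE_w$, where $w$ is only
slightly larger than $mn$. This gives both the extremality of $\cE_n$ and the
existence of the limit $\gamma$.

In Section~\ref{s2} we describe $\cE_n$ in terms of operations on registers, prove
that $\gamma\geq 2/3$ and reduce the number of generators to two. In
Section~\ref{s3} we replace an arbitrarily long product of generators by a product
with a bounded number of factors of a special form. Here we adapt the linked
decompositions of Thomas \cite{Th,BD} and use Szemer\'edi's regularity lemma
\cite{Sz}, whose use in enumeration goes back to \cite{EFR}. Section~\ref{s4}
controls what happens when the factors of different products are mixed. It relies
on the weak regularity argument of Frieze and Kannan \cite{FrK}, iterated in the
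manner of \cite{AFKS}. The main theorem and its consequences, including the one
for automata, are proved in Section~\ref{s5}. Finally, Section~\ref{s6} contains
the bound $\gamma\leq 24/25$.

\section{The elementary monoid}\label{s2}

\subsection{Notation}\label{s2.1}

Set $\mathbf{N}:=\{1,2,\dots,n\}$. We identify a relation $\xi\subseteq X\times Y$
with its Boolean matrix, whose rows are indexed by $X$ and whose columns are
indexed by $Y$, and multiply relations as matrices. Logarithms are taken to base
$2$, and $h(x):=-x\log x-(1-x)\log(1-x)$. We will often use that, for $x\leq 1/2$,
a set with at most $m$ elements has at most $2^{h(x)m}$ subsets of cardinality at
most $xm$. Note that $f(n,k)$ is non-decreasing in both arguments.

The {\em elementary monoid} $\cE_n$ is the submonoid of $B_n$ generated by the
permutation matrices and the idempotents $\id\cup\{(i,j)\}$ and
$\id\setminus\{(i,i)\}$, where $i,j\in\mathbf{N}$. As a semigroup, it is generated
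by two permutations and one idempotent of each kind. By \cite{KR1}, see also
\cite[Section~3.1]{HMSW}, it coincides with the subsemigroup generated by all
regular elements of $B_n$. Define
\begin{displaymath}
\gamma:=\liminf_{n\to\infty}\frac{\log|\cE_n|}{n^2}.
\end{displaymath}

\subsection{Registers}\label{s2.2}

The monoid $B_w$ acts effectively on Boolean row vectors of length $w$. We think of
the coordinates of such a vector as the contents of $w$ {\em registers}. The
generators of $\cE_w$ then permute the registers, add one register to another (in
the Boolean semiring), or clear a register.

We say that $\xi\subseteq X\times Y$ has {\em width at most $w$} if some sequence
of these operations on $w$ registers transforms $(x,0,\dots,0)$ into
$(x\xi,0,\dots,0)$ for all $x\in\{0,1\}^X$. The coordinates of $x$ and of $x\xi$ are
called {\em inputs} and {\em outputs}, respectively. As registers can be permuted
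and cleared, it is enough to get the outputs into some pairwise different registers.
The following is immediate from the definition.

\begin{lemma}\label{lemwidth}
A product of relations of width at most $w$ has width at most $w$. For fixed $X$
and $Y$, at most $|\cE_w|$ subsets of $X\times Y$ have width at most $w$.
\end{lemma}

\begin{proposition}\label{proplower}
We have $\gamma\geq 2/3$.
\end{proposition}

\begin{proof}
Take registers $x_1,\dots,x_p,y_1,\dots,y_q$, where $p+q=n$. For $t=1,\dots,p$, in
this order, do the following. First add $x_t$ to an arbitrary selection of the
$y_l$. Then add to $x_t$ an arbitrary selection of the $y_l$ and of the $x_s$ with
$s>t$.

The resulting element of $\cE_n$ determines all selections. Indeed, $x_t$ still has
its initial value when it is added to other registers. Hence the final value of $y_l$
shows which $x_t$ were added to it. At stage $t$, the register $y_l$ involves only
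the initial values of $y_l$ and of $x_1,\dots,x_t$. Hence the final value of $x_t$
shows which $y_l$ and which $x_s$, $s>t$, were added to it. Therefore
$\log|\cE_n|\geq 2pq+\binom{p}{2}$, and it remains to take $p=\lfloor 2n/3\rfloor$.
\end{proof}

\subsection{Two generators}\label{s2.3}

As in \cite[Theorem~7]{FK}, one of our generators will be a permutation with two
cycles of coprime lengths.

\begin{proposition}\label{proptwo}
Let $n$ be coprime to $6$. There are $a,b\in B_{n+6}$ such that $a$ is a permutation
having $\mathbf{N}$ as an orbit and each element of $\cE_n$ is the
$\mathbf{N}\times\mathbf{N}$-submatrix of some product of $a$'s and $b$'s.
\end{proposition}

\begin{proof}
Call the registers $x_1,\dots,x_n,z_0,\dots,z_5$. Let $a$ rotate cyclically both the
$x_i$ and the $z_l$. By coprimality, each of the two rotations is a power of $a$.
Let $b$ swap $x_1$ and $z_0$, add $z_2$ to $z_3$, and clear $z_4$. Then $b^2$ performs
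only the last two operations. As long as $z_2=z_4=0$, the element $b$ performs only
the swap, and so we can swap $z_0$ with any $x_i$.

Assume that all $z_l$ are zero and $i\neq j$. We can move the content of $x_j$ to
$z_0$, rotate it to $z_1$, and move the content of $x_i$ to $z_0$. If we now rotate by
two places, apply $b^2$, rotate back and return the two values, then $x_i$ has been
added to $x_j$. If, instead, we just return each value to the place of the other,
then $x_i$ and $x_j$ have been swapped. Moving a single value to $z_4$ and applying
$b^2$ clears it. In all cases the $z_l$ are zero again at the end, so these
procedures can be composed.
\end{proof}

\section{Factorizations}\label{s3}

\subsection{Layered graphs}\label{s3.1}

Let $I$ and $J$ be two copies of $\mathbf{N}$, indexing rows and columns,
respectively. A {\em factorization} of $\xi\in B_n$ is an expression
$\xi=\xi_1\cdots\xi_L$ with $L\geq 1$ and $\xi_r\subseteq V_{r-1}\times V_r$. Here
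the {\em layers} $V_0=I,V_1,\dots,V_L=J$ are pairwise disjoint, possibly empty, sets
with at most $n$ elements each. When comparing different factorizations, we assume
that each layer $V_r$ is numbered by $1,\dots,|V_r|$.

We view a factorization as a directed graph with edge set
$\xi_1\cup\dots\cup\xi_L$. Then $(i,j)\in\xi$ if and only if there is a path from
$i$ to $j$. For a vertex $v$, let $R(v)\subseteq I$ be the set of rows from which
$v$ can be reached, and $C(v)\subseteq J$ the set of columns which can be reached
from $v$. We have $R(v)\times C(v)\subseteq\xi$, and
\begin{equation}\label{eqmono}
R(u)\subseteq R(v),\qquad C(u)\supseteq C(v)\qquad\text{for every edge }(u,v).
\end{equation}

\subsection{Linked factorizations}\label{s3.2}

For the rest of this section, let $S\subseteq B_n$ be generated by a set $G$ with
$|G|\leq k$. A {\em step} is a matrix with at most $n$ rows and at most $n$ columns
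which, up to the order of rows and of columns, is a submatrix of $g\oplus\id$. Here
$\id$ is an identity matrix of any size, and either $g\in G$ or
$g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A step is described
by $g$ and three partial injections, so there are at most $(k+1)(n+1)^{3n}$ steps of
any given size (for $n\geq 2$).

A factorization is called {\em linked} if, for all $s<t$, there are
$\min\{|V_r|:s\leq r\leq t\}$ vertex-disjoint paths from $V_s$ to $V_t$.

\begin{lemma}\label{lemlinked}
Every $\xi\in S$ has a linked factorization into steps.
\end{lemma}

\begin{proof}
Define the weight of the factor $\xi_r$ to be $a_r:=|V_{r-1}|+|V_r|$, and let $m_a$ be
the number of factors of weight $a$. Choose a factorization of $\xi$ into steps for
which $(m_{2n},m_{2n-1},\dots,m_0)$ is lexicographically minimal.

Suppose that the condition fails for some $s<t$. By Menger's theorem, there are
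$\mu$ disjoint paths from $V_s$ to $V_t$ and a set $Z$, consisting of one vertex
from each of them, which meets all paths from $V_s$ to $V_t$. Here $\mu<|V_r|$ for
$s\leq r\leq t$. In the layers $V_s,\dots,V_t$, let $W^-$ be the set of vertices
reachable from $V_s$ by a path disjoint from $Z$. Let $W^+$ be the set of vertices
from which $V_t$ is reachable by such a path. The sets $W^-$, $W^+$ and $Z$ are
pairwise disjoint. For $s\leq r\leq t$ put
\begin{align*}
V_r^-&:=(W^-\cap V_r)\cup\big(Z\cap(V_s\cup\dots\cup V_r)\big),\\
V_r^+&:=(W^+\cap V_r)\cup\big(Z\cap(V_r\cup\dots\cup V_t)\big).
\end{align*}
Then $V_s^-=V_s$, $V_t^-=Z=V_s^+$ and $V_t^+=V_t$. Each of our $\mu$ paths runs in
$W^-$ before it meets $Z$, and in $W^+$ afterwards. This gives the first two of the
inequalities
\begin{equation}\label{eqsub}
|V_r^-|\leq|V_r|,\qquad |V_r^+|\leq|V_r|,\qquad |V_r^-|+|V_r^+|\leq|V_r|+\mu,
\end{equation}
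while the third one follows from disjointness.

Join $V_{r-1}^-$ to $V_r^-$ by the old edges starting in $W^-\cap V_{r-1}$ and by the
identity on $Z\cap V_{r-1}^-$. Join $V_{r-1}^+$ to $V_r^+$ by the old edges ending in
$W^+\cap V_r$ and by the identity on $Z\cap V_r^+$. (We take disjoint copies of the
new layers.) All these relations are steps. Between $V_t^-$ and $V_s^+$ insert the
reachability relation of the old graph on $Z$. Being reflexive and transitive, it is
the product of the steps $\id\cup\{(z,z')\}$ over all pairs $(z,z')$ which it contains.
Cutting a path from $V_s$ to $V_t$ at its first and its last vertex in $Z$, we see
that the product of all the new factors is $\xi_{s+1}\cdots\xi_t$. So we have a new
factorization of $\xi$ into steps.

The inserted factors have weight $2\mu$. Each $\xi_r$ with $s<r\leq t$ has weight
$a_r>2\mu$ and is replaced by two factors. By \eqref{eqsub}, either one of them has
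weight $a_r$ and the other has weight at most $2\mu$, or both have weight less than
$a_r$. The second case does occur. Indeed, take the least $r$ with $|V_r^-|<|V_r|$.
Then $s<r\leq t$ and $|V_{r-1}^+|\leq\mu<|V_{r-1}|$. Now let $a$ be the largest weight
of a factor in the second case. Then $m_a$ has decreased and the $m_{a'}$ with $a'>a$
are unchanged, a contradiction.
\end{proof}

\subsection{Heavy blocks}\label{s3.3}

Fix $\delta\in(0,1/2)$. Given a partition of $I$ or of $J$, we say that a block $P$ is
{\em heavy} for a subset $X$ if $|X\cap P|\geq\delta|P|$.

\begin{lemma}\label{lemreg}
There is $M=M(\delta)$ such that, for all $n$ and $\xi\in B_n$, there exist partitions
of $I$ and of $J$ into at most $M$ blocks with the following property. Let $K$ be the
union of those products $P\times Q$ of blocks for which there is a rectangle
$R\times C\subseteq\xi$ with $P$ heavy for $R$ and $Q$ heavy for $C$. Then
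$|K\setminus\xi|\leq 2\delta n^2$.
\end{lemma}

\begin{proof}
Recall that $P\times Q$ is called $\delta$-regular if the density of $\xi$ in
$P'\times Q'$ differs by at most $\delta$ from its density in $P\times Q$ whenever
$P'\subseteq P$, $Q'\subseteq Q$, $|P'|\geq\delta|P|$ and $|Q'|\geq\delta|Q|$. The
bipartite form of the regularity lemma \cite{Sz} provides partitions into at most
$M(\delta)$ blocks for which the irregular products have total size at most
$\delta n^2$. In a regular product contained in $K$, the density of $\xi$ is at least
$1-\delta$.
\end{proof}

Given such partitions and a factorization of $\xi$, define the {\em rank} of a vertex
$v$ to be the number of blocks heavy for $R(v)$ minus the number of blocks heavy for
$C(v)$. It lies between $-M$ and $M$. By \eqref{eqmono}, the rank does not decrease
along an edge, and it stays the same only if both collections of heavy blocks do.

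\subsection{Short factorizations}\label{s3.4}

Fix $\eps\in(0,1/6)$. Put $N_0:=1$. Given $N_\ell$, choose $\delta_\ell\in(0,1/2)$ with
\begin{equation}\label{eqdelta}
N_\ell\, h(\delta_\ell)\leq 2^{-\ell-1}\eps
\end{equation}
and put $N_{\ell+1}:=\lceil 6N_\ell(2M(\delta_\ell)/\eps+1)\rceil$. Let $N$ be the sum of
the $N_\ell$ over $0\leq\ell\leq 1/\eps+1$. These numbers depend only on $\eps$. Note
that $\delta_\ell\leq h(\delta_\ell)$.

Take $\xi\in S$ and a linked factorization of $\xi$ into steps, with layers
$V_0,\dots,V_L$. For each $\ell\leq 1/\eps$ apply Lemma~\ref{lemreg} to $\xi$ with
$\delta=\delta_\ell$. We get a notion of {\em $\ell$-heavy} blocks, a set $K_\ell$ and a
rank function $\tau_\ell$.

We now subdivide the integer interval $[0,L]$ recursively, declaring it to be the
interval of {\em level} $0$. In an interval of level $\ell$ all layers will have at least
$\ell\eps n$ elements, so that only levels $\ell\leq 1/\eps$ occur. An interval $[s,t]$
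of level $\ell$, with $s<t$, is treated as follows.

\begin{enumerate}[$($i$)$]
\item Let $\mu$ be the minimum of $|V_r|$ over $r\in[s,t]$. Choose $\mu$ disjoint paths
from $V_s$ to $V_t$ and call them {\em threads of level $\ell$}. Call $r\in[s,t]$
{\em narrow} if $|V_r|\leq\mu+\eps n$.
\item Let $\Phi(r)$ be the sum of $\tau_\ell$ over the vertices of these threads in $V_r$.
It is non-decreasing in $r$. Divide $[s,t]$ into the maximal intervals on which
$\lfloor(\Phi(r)-\Phi(s))/(\eps n)\rfloor$ is constant. There are at most
$2M(\delta_\ell)/\eps+1$ of them.
\item If one of the latter intervals has no narrow points, it is an interval of level
$\ell+1$. Otherwise, let $p$ and $q$ be its first and last narrow points. The parts strictly
before $p$ and strictly after $q$ are intervals of level $\ell+1$. If $p<q$, replace the
factors between $V_p$ and $V_q$ by their product, and call it a {\em quiet factor of
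level $\ell$}.
\end{enumerate}

The steps which join consecutive pieces of $[s,t]$ are kept, and pieces with at most one
point need no treatment. By induction, there are at most $N_\ell$ intervals of level $\ell$,
and their treatment produces at most $N_{\ell+1}$ quiet factors and kept steps. We arrive at
a factorization of $\xi$ with at most $N$ factors, each of which is a step or is quiet. We
call it the {\em short factorization} of $\xi$. The sets $R(v)$ and $C(v)$ of the remaining
vertices have not changed. From now on threads are viewed as paths in the short
factorization. There are at most $N_\ell n$ threads of level $\ell$.

Consider a quiet factor of level $\ell$, from $V_p$ to $V_q$. A vertex in $V_p\cup V_q$ is
{\em steady} (for this factor) if it lies on a thread of level $\ell$ on which $\tau_\ell$
has the same value in $V_p$ and in $V_q$. An edge $(u,v)$ of this factor is {\em flat} if
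$u$ and $v$ are steady and $\tau_\ell(u)=\tau_\ell(v)$.

Let $\lambda$ be a thread of level $\ell$. A row $i$ is {\em exceptional} for $\lambda$ if
there is $v\in\lambda$ such that $i\in R(v)$ but the block of $i$ is not $\ell$-heavy for
$R(v)$. Exceptional columns are defined in the same way using $C(v)$.

\begin{lemma}\label{lemshort}
\begin{enumerate}[$($a$)$]
\item\label{lemshort.1} For a quiet factor as above, at most $2\eps n$ vertices of $V_q$ are
not steady. Each value of $\tau_\ell$ is taken by equally many steady vertices in $V_p$ and
in $V_q$.
\item\label{lemshort.2} A thread of level $\ell$ has at most $\delta_\ell n$ exceptional rows
and at most $\delta_\ell n$ exceptional columns.
\item\label{lemshort.3} Let $(u,v)$ be a flat edge in a quiet factor of level $\ell$ and let
$(i,j)\in(R(u)\times C(v))\setminus K_\ell$. Then $i$ is exceptional for the thread of level
$\ell$ through $v$, or $j$ is exceptional for the thread of level $\ell$ through $u$.
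\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Phi(q)-\Phi(p)<\eps n$, the rank changes on fewer than $\eps n$ of the $\mu$ threads.
As $|V_q|\leq\mu+\eps n$, we get the first part of claim \eqref{lemshort.1}. The threads give
the bijection needed for the second part.

The sets $R(v)$ increase along a thread. Hence all exceptional rows in a block $P$ belong to
the last $R(v)$ for which $P$ is not $\ell$-heavy, and there are fewer than $\delta_\ell|P|$
of them. This and the dual argument prove claim \eqref{lemshort.2}.

If claim \eqref{lemshort.3} fails, the block of $i$ is $\ell$-heavy for $R(v)$ and the block
of $j$ is $\ell$-heavy for $C(u)$. As $\tau_\ell(u)=\tau_\ell(v)$, the block of $i$ is also
$\ell$-heavy for $R(u)$. Now $R(u)\times C(u)\subseteq\xi$ gives $(i,j)\in K_\ell$, a
contradiction.
\end{proof}

The {\em pattern} of a short factorization consists of the sizes of its layers, the positions
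and levels of its quiet factors, all its other factors, the threads with their levels, the
functions $\tau_\ell$ on its vertices and the sets $K_\ell$. There are at most $N$ steps and
at most $Nn$ threads, and each $K_\ell$ is a union of products of blocks of partitions with a
bounded number of blocks. Hence the elements of $S$ give rise to at most
\begin{equation}\label{eqpattern}
k^N\,2^{O(n\log n)}
\end{equation}
patterns, where the implied constant depends only on $\eps$.

\section{Mixing of factorizations}\label{s4}

\subsection{Monotone envelopes}\label{s4.1}

We need to approximate the sets $C(v)$ by sets with a short description, in a way which
respects all inclusions between them.

\begin{lemma}\label{lemenv}
For all $A\geq 1$ and $\eta\in(0,1)$ there is $M'$ with the following property. Let
$(C_v)_{v\in V}$ be a family of subsets of $J$ with $|V|\leq An$. Then there are a partition
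$\cP$ of $J$ into at most $M'$ blocks and sets $\widehat{C}_v$, each a union of blocks, such
that:
\begin{enumerate}[$($a$)$]
\item\label{lemenv.1} $C_u\subseteq C_v$ implies $\widehat{C}_u\subseteq\widehat{C}_v$;
\item\label{lemenv.2} $\sum_{v\in V}|C_v\setminus\widehat{C}_v|\leq\eta n^2$;
\item\label{lemenv.3} if $P\in\cP$, $U\subseteq V$, $|U|\geq\eta n/|\cP|$ and
$P\subseteq\widehat{C}_v$ for all $v\in U$, then
$|P\setminus\bigcup_{v\in U}C_v|\leq\eta|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta:=\eta/(4A)$. For a partition $\cP$ of $J$, let $d_{\cP}(v,j)$ be the density of
$C_v$ in the block containing $j$. For the Euclidean norm on functions on $V\times J$ we have
$\|d_{\cP}\|^2\leq An^2$. If $\cQ$ refines $\cP$, then
$\|d_{\cQ}-d_{\cP}\|^2=\|d_{\cQ}\|^2-\|d_{\cP}\|^2$.

Given $\cP$, set $\theta:=\eta\beta^3/|\cP|^2$. We claim that $\cP$ has a refinement $\cQ$,
with $|\cQ|$ bounded in terms of $|\cP|$, $A$ and $\eta$, such that
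\begin{equation}\label{eqweak}
\sum_{v\in U}\sum_{j\in T}d_{\cQ}(v,j)<\theta n^2
\end{equation}
whenever $U\subseteq V$ and $T\subseteq J\setminus\bigcup_{v\in U}C_v$. Indeed, start with
$\cQ=\cP$. If \eqref{eqweak} fails, split all blocks along $T$. The new density function
vanishes on $U\times T$. By the Cauchy--Schwarz inequality, the squared norm has grown by at
least $\theta^2n^2/A$. This can happen at most $A^2/\theta^2$ times, which proves the claim.

Start with the trivial partition and repeat the passage from $\cP$ to $\cQ$. Within
$\lceil\beta^{-4}\rceil$ rounds we meet a pair $\cP,\cQ$ which, in addition, satisfies
$\|d_{\cQ}-d_{\cP}\|^2\leq\beta^4An^2$. Let $\widehat{C}_v$ be the union of all $P\in\cP$ such
that $|P|\geq\beta n/|\cP|$ and $d_{\cQ}(v,j)<\beta$ for at most $\beta|P|$ elements $j\in P$.
Claim \eqref{lemenv.1} is clear.

To prove claim \eqref{lemenv.2}, consider the pairs $(v,P)$ with
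$P\not\subseteq\widehat{C}_v$. Those with $|P|<\beta n/|\cP|$ contribute at most $\beta An^2$
to the sum. Those for which $C_v$ has density at most $2\beta$ in $P$ contribute at most
$2\beta An^2$. Each of the remaining pairs contributes at least $\beta^3|P|$ to
$\|d_{\cQ}-d_{\cP}\|^2$, so together they contribute at most $\beta An^2$ to the sum. The total
is at most $4\beta An^2=\eta n^2$.

In claim \eqref{lemenv.3}, put $T:=P\setminus\bigcup_{v\in U}C_v$ and suppose that
$|T|>\eta|P|\geq 2\beta|P|$. Then the left hand side of \eqref{eqweak} is at least
$|U|\beta^2|P|\geq\theta n^2$, a contradiction.
\end{proof}

\subsection{Coherent families}\label{s4.2}

Let $\cF$ be a non-empty family of factorizations with the same layers. An edge is called
{\em fixed} if it belongs to all members of $\cF$, and {\em variable} if it belongs to some
but not all of them. We say that $\cF$ is {\em $\eps$-coherent} if there is
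$K\subseteq I\times J$ such that:
\begin{enumerate}[$($C1$)$]
\item $|K\setminus\xi|\leq\eps n^2$ for the product $\xi$ of each member of $\cF$;
\item if the union of the graphs of all members contains a path from $i\in I$ to $j\in J$
with at least two variable edges, then $(i,j)\in K$.
\end{enumerate}
Observe that a non-empty subfamily of an $\eps$-coherent family is $\eps$-coherent.

\begin{proposition}\label{propmix}
Let $N\geq 1$ and $\eps>0$. For all sufficiently large $n$, the factorizations of elements of
$B_n$ with at most $N$ factors can be divided into at most $2^{\eps n^2}$ families, each of
which is $\eps$-coherent.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,1/4)$ such that $2\eta\leq\eps$ and $3(N+1)h(2\eta)<\eps$. Take a
factorization of some $\xi$ with at most $N$ factors. Apply Lemma~\ref{lemenv}, with $A=N+1$,
to the sets $C(v)$. This gives a partition $\cP$ of $J$ and sets $\widehat{C}(v)$. In the same
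way we get a partition $\cP'$ of $I$ and sets $\widehat{R}(v)$.

Let $\Sigma$ be the set of all edges $(u,v)$ for which there is a block
$P\subseteq\widehat{C}(v)$ such that fewer than $\eta n/|\cP|$ edges $(u,v')$ satisfy
$P\subseteq\widehat{C}(v')$. At most $\eta n$ edges of $\Sigma$ start at any given vertex. Let
$H$ be the union of all sets $\{i\}\times P$, where $i\in I$ and $P\in\cP$, which have at most
$\eta|P|$ elements outside $\xi$. If $(u,v)$ is an edge outside $\Sigma$, then
Lemma~\ref{lemenv}\eqref{lemenv.3} gives $|P\setminus C(u)|\leq\eta|P|$ for all blocks
$P\subseteq\widehat{C}(v)$. Consequently,
\begin{equation}\label{eqH}
R(u)\times\widehat{C}(v)\subseteq H\qquad\text{for every edge }(u,v)\notin\Sigma.
\end{equation}
Define $\Sigma'$ and $H'$ dually, so that
\begin{equation}\label{eqHdual}
\widehat{R}(u)\times C(v)\subseteq H'\qquad\text{for every edge }(u,v)\notin\Sigma'.
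\end{equation}

Put two factorizations into the same family if they have the same layers, the same sets $H$,
$H'$, $\Sigma\cup\Sigma'$ and, for all $v$, the same sets
\begin{displaymath}
\widehat{R}(v),\qquad\widehat{C}(v),\qquad R(v)\setminus\widehat{R}(v),\qquad
C(v)\setminus\widehat{C}(v).
\end{displaymath}
As the partitions have a bounded number of blocks, there are $2^{O(n)}$ choices for the layers,
$H$, $H'$ and all $\widehat{R}(v)$ and $\widehat{C}(v)$. There are at most
$2^{(N+1)h(2\eta)n^2}$ choices for $\Sigma\cup\Sigma'$. By Lemma~\ref{lemenv}\eqref{lemenv.2},
the same bound holds for each of the two collections of differences. So the number of families
is at most $2^{\eps n^2}$ for large $n$.

The set
\begin{displaymath}
K:=H\cup H'\cup\bigcup_v\big(R(v)\setminus\widehat{R}(v)\big)\times
\big(C(v)\setminus\widehat{C}(v)\big)
\end{displaymath}
depends only on the family, and $|K\setminus\xi|\leq 2\eta n^2$. This gives (C1).

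The sets $\widehat{R}(v)$ and $R(v)\cup\widehat{R}(v)$ also depend only on the family. By
\eqref{eqmono} and Lemma~\ref{lemenv}\eqref{lemenv.1}, they increase along every edge of every
member. Similarly, $\widehat{C}(v)$ and $C(v)\cup\widehat{C}(v)$ decrease. Consider a path from
$i$ to $j$ as in (C2). Let $(u,v)$ be its first and $(u',v')$ its last variable edge. Neither
belongs to $\Sigma\cup\Sigma'$, as the latter consists of fixed edges. We have $i\in R(u)$ and
$j\in C(v')$ in every member. If $j\in\widehat{C}(v)$, then \eqref{eqH}, applied to a member
containing $(u,v)$, gives $(i,j)\in H$. If $i\in\widehat{R}(v)$, then $i\in\widehat{R}(u')$, and
\eqref{eqHdual}, applied to a member containing $(u',v')$, gives $(i,j)\in H'$. In the remaining
case, monotonicity along the path gives $i\in R(v)\setminus\widehat{R}(v)$ and
$j\in C(v)\setminus\widehat{C}(v)$. Thus $(i,j)\in K$ in all cases.
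\end{proof}

\section{Maximal cardinality of a semigroup with few generators}\label{s5}

\subsection{The main theorem}\label{s5.1}

The central result of the paper says that few generators cannot do substantially better than
the elementary ones.

\begin{theorem}\label{thmmain}
For every $\sigma>0$ there exist $N$ and $n_0$ such that
\begin{displaymath}
f(n,k)\leq k^N\,2^{(\gamma+\sigma)n^2}\qquad\text{for all }k\geq 1\text{ and }n\geq n_0.
\end{displaymath}
\end{theorem}

We first fix the setting of the proof and establish two lemmas. Let $\eps\in(0,1/6)$, let $N$ be
as in Subsection~\ref{s3.4}, and let $n$ be large in terms of $\eps$. Let $S\subseteq B_n$ be
generated by at most $k$ elements. Choose one short factorization for each element of $S$ and
identify the element with it. By \eqref{eqpattern} and Proposition~\ref{propmix}, there is an
$\eps$-coherent family $\cF\subseteq S$, all members of which have the same pattern, such that
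\begin{equation}\label{eqF}
|S|\leq k^N\,2^{2\eps n^2}\,|\cF|.
\end{equation}
All edges of threads are fixed, and variable edges occur only in quiet factors.

Define $R_0(v)$ and $C_0(v)$ in the same way as $R(v)$ and $C(v)$, but using fixed edges only.
Let $K^*$ be the union of the set $K$ from the definition of coherence, of all $K_\ell$, and of
the set of all $(i,j)$ joined by a path of fixed edges. These sets depend only on $\cF$. By (C1),
Lemma~\ref{lemreg} and \eqref{eqdelta}, for $\xi\in\cF$ we have
\begin{equation}\label{eqKstar}
|K^*\setminus\xi|\leq 3\eps n^2.
\end{equation}
By (C2), we also have
\begin{equation}\label{eqlinear}
\xi\cup K^*=K^*\cup\bigcup_{(u,v)}R_0(u)\times C_0(v),
\end{equation}
where $(u,v)$ runs through the variable edges of $\xi$. Let $\Omega(\xi)$ be the set of those
variable edges of $\xi$ which are not flat, and put
\begin{displaymath}
\xi^\circ:=K^*\cup\bigcup_{(u,v)\in\Omega(\xi)}R_0(u)\times C_0(v),\qquad
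D:=|\{\xi^\circ:\xi\in\cF\}|.
\end{displaymath}
The first lemma shows that little is lost by omitting the flat edges.

\begin{lemma}\label{lemflat}
We have $\log|\cF|\leq\log D+(2\eps+4h(\eps)+h(3\eps))n^2$.
\end{lemma}

\begin{proof}
Let $\xi\in\cF$. If a row $i$ is exceptional for a thread $\lambda$, let $v_{i,\lambda}$ be the
first vertex of $\lambda$ with $i\in R(v_{i,\lambda})$. Let $\xi'$ be the union of the sets
$\{i\}\times C_0(v_{i,\lambda})$ over all such pairs $(i,\lambda)$. Dually, let $\xi''$ be the union
of the sets $R_0(u_{j,\lambda})\times\{j\}$, where the column $j$ is exceptional for $\lambda$ and
$u_{j,\lambda}$ is the last vertex of $\lambda$ with $j\in C(u_{j,\lambda})$. Both $\xi'$ and $\xi''$
are contained in $\xi$. As threads consist of fixed edges, $C_0$ decreases and $R_0$ increases along
each thread. Therefore Lemma~\ref{lemshort}\eqref{lemshort.3} shows that
$R_0(u)\times C_0(v)\subseteq K^*\cup\xi'\cup\xi''$ for each flat edge $(u,v)$ of $\xi$. Together
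with \eqref{eqlinear}, this yields
\begin{displaymath}
\xi\cup K^*=\xi^\circ\cup\xi'\cup\xi''.
\end{displaymath}
So $\xi$ is determined by $\xi^\circ$, $\xi'$, $\xi''$ and $K^*\setminus\xi$. By \eqref{eqKstar},
there are at most $2^{h(3\eps)n^2}$ possibilities for the last set.

Let us count the possibilities for $\xi'$. By Lemma~\ref{lemshort}\eqref{lemshort.2} and
\eqref{eqdelta}, the set of pairs $(i,\lambda)$ with $i$ exceptional for $\lambda$ can be chosen in
at most $\prod_\ell 2^{N_\ell h(\delta_\ell)n^2}\leq 2^{\eps n^2}$ ways, and it has some cardinality
$e\leq\eps n^2$. Fix this set and an order on it. Build $\xi'$ by adding the sets
$\{i\}\times C_0(v_{i,\lambda})$ one at a time, and record the number of new elements each time. For
a given pair $(i,\lambda)$, the candidates $\{i\}\times C_0(v)$, $v\in\lambda$, form a chain which
does not depend on $\xi$. Hence the recorded numbers determine the successive unions. They are $e$
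non-negative integers with sum at most $n^2$, and so can be chosen in
$\binom{n^2+e}{e}\leq 2^{2h(\eps)n^2}$ ways. Thus there are at most $2^{(\eps+2h(\eps))n^2}$
possibilities for $\xi'$. The same holds for $\xi''$, and the lemma follows.
\end{proof}

The second lemma transfers what remains to the elementary monoid.

\begin{lemma}\label{lemamplify}
If $m\geq 1$ and $w\geq(1+2\eps)mn+n$, then $|\cE_w|\geq D^{m^2}$.
\end{lemma}

\begin{proof}
Put $\mathbf{M}:=\{1,\dots,m\}$ and choose $\xi_{\alpha\beta}\in\cF$ arbitrarily for all
$\alpha,\beta\in\mathbf{M}$. Replace each layer $V$ of $\cF$ by $V\times\mathbf{M}$. Draw an edge
from $(u,\alpha)$ to $(v,\beta)$ if
\begin{displaymath}
(u,v)\text{ is fixed and }\alpha=\beta,\qquad\text{or}\qquad(u,v)\in\Omega(\xi_{\alpha\beta}).
\end{displaymath}
Let $\Xi\subseteq(I\times\mathbf{M})\times(J\times\mathbf{M})$ be the product of the resulting
factors, and let $\Xi_{\alpha\beta}\subseteq I\times J$ be its blocks.

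A path from $(i,\alpha)$ to $(j,\beta)$ projects to a path in the union of the graphs of the members
of $\cF$. If the projection has no variable edges, or at least two, then $(i,j)\in K^*$. If it has
exactly one, then this edge belongs to $\Omega(\xi_{\alpha\beta})$, because fixed edges preserve the
second coordinate. Conversely, each path from $i$ to $j$ consisting of fixed edges and one edge from
$\Omega(\xi_{\alpha\beta})$ lifts to a path from $(i,\alpha)$ to $(j,\beta)$. Hence
\begin{displaymath}
\Xi_{\alpha\beta}\cup K^*=\xi_{\alpha\beta}^\circ\qquad\text{for all }\alpha,\beta\in\mathbf{M},
\end{displaymath}
and we obtain at least $D^{m^2}$ different relations $\Xi$. By Lemma~\ref{lemwidth}, it remains to
show that each factor of $\Xi$ has width at most $w$.

A factor which comes from a step is a direct sum of $m$ copies of this step. Reserve $n$ registers
for each copy and process the copies one at a time, with the help of $n$ further registers.

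Now take a factor which comes from a quiet factor of level $\ell$. Steady vertices and their ranks
$\tau_\ell$ are the same for all members of $\cF$. The inputs occupy at most $mn$ registers. First
compute all outputs $(v,\beta)$ for which $v$ is not steady. By
Lemma~\ref{lemshort}\eqref{lemshort.1}, this takes at most $2\eps mn$ further registers. Then run
through the values $t$ of $\tau_\ell$ in decreasing order and, for each $t$, through all
$\beta\in\mathbf{M}$. In round $(t,\beta)$, compute in free registers all outputs $(v,\beta)$ with
$v$ steady of rank $t$. After that, clear all inputs $(u,\beta)$ with $u$ steady of rank $t$. By
Lemma~\ref{lemshort}\eqref{lemshort.1}, each round frees as many registers as it fills, so $n$ extra
registers are enough for all rounds.

We have to check that an input $(u,\alpha)$ needed in round $(t,\beta)$ is still available. If $u$ is
not steady, this input is not cleared in any round. If $u$ is steady, then $\tau_\ell(u)\leq t$,
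since the rank does not decrease along edges. The case $\tau_\ell(u)<t$ is settled by the order of the
rounds. If $\tau_\ell(u)=t$, the edge in question is flat. It then lies in no $\Omega(\xi)$, so it is
fixed and $\alpha=\beta$. This input is cleared only at the end of the current round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Keep $n$ and $S$ fixed, apply Lemma~\ref{lemamplify} with $m=\lfloor(w-n)/((1+2\eps)n)\rfloor$, and let
$w$ tend to infinity. By the definition of $\gamma$, we get $\log D\leq(1+2\eps)^2\gamma n^2$. Combining
this with \eqref{eqF} and Lemma~\ref{lemflat}, we obtain
\begin{displaymath}
\log|S|\leq N\log k+\big((1+2\eps)^2\gamma+4\eps+4h(\eps)+h(3\eps)\big)n^2.
\end{displaymath}
For small $\eps$ the coefficient of $n^2$ is at most $\gamma+\sigma$.
\end{proof}

\subsection{Consequences}\label{s5.2}

We can now derive the asymptotic formula stated in the introduction.

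\begin{theorem}\label{thmlimit}
Each of the following numbers equals $2^{(\gamma+o(1))n^2}$ as $n\to\infty$:
\begin{enumerate}[$($a$)$]
\item\label{thmlimit.1} the cardinality of $\cE_n$;
\item\label{thmlimit.2} the number $f(n,k)$, for any $k=k(n)\geq 2$ with $\log k=o(n^2)$;
\item\label{thmlimit.3} the number of products of idempotents in $B_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $|\cE_n|\leq f(n,4)$, claim \eqref{thmlimit.1} follows from Theorem~\ref{thmmain} and the definition
of $\gamma$. The upper bound in claim \eqref{thmlimit.2} is Theorem~\ref{thmmain}. For the lower bound,
choose $n'$ coprime to $6$ with $n-9\leq n'\leq n-6$. Then $f(n,k)\geq|\cE_{n'}|$ by
Proposition~\ref{proptwo}.

Idempotents are regular, so their products lie in $\cE_n$. On the other hand, adding and clearing are
idempotent operations, and with one spare zero register they suffice to swap any two other registers.
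Hence there are at least $|\cE_{n-1}|$ products of idempotents. This proves claim \eqref{thmlimit.3}.
\end{proof}

If the alphabet is unrestricted, the syntactic semigroup of a language accepted by a nondeterministic
automaton with $n$ states can have $2^{n^2}$ elements, see \cite[Theorem~6]{FK}. For a fixed alphabet we
get the following.

\begin{corollary}\label{corautomata}
Fix an alphabet with at least two letters. The maximal cardinality of the syntactic monoid of a language
accepted by a nondeterministic automaton with $n$ states over this alphabet is $2^{(\gamma+o(1))n^2}$.
\end{corollary}

\begin{proof}
The syntactic monoid is a quotient of the transition monoid, which gives the upper bound. For the lower
bound, take $n'$ as above and let two letters act by the relations $a,b\in B_{n'+6}$ from
Proposition~\ref{proptwo}. Let $1$ be the only initial and the only final state. Suppose that the
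relations of two words differ at a position $(i,j)$ with $i,j\leq n'$. Then the words are distinguished by
the context $(a^p,a^q)$, where $a^p$ sends $1$ to $i$ and $a^q$ sends $j$ to $1$. So the syntactic monoid
has at least $|\cE_{n'}|$ elements.
\end{proof}

\section{An upper bound for the constant}\label{s6}

By Theorem~\ref{thmmain}, an upper bound for the elementary monoid applies to all semigroups with few
generators. The advantage of $\cE_n$ is that its factorizations change slowly from one layer to the next.

\begin{theorem}\label{thmupper}
We have $2/3\leq\gamma\leq 24/25$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{proplower}. Fix $\delta\in(0,1/56)$ and let $n>8/\delta$ be divisible
by $6$. Write $\xi\in\cE_n$ as a product of the generators from Subsection~\ref{s2.1} and apply
Lemma~\ref{lemreg} to $\xi$. Denote by $\widetilde{R}(v)$ and $\widetilde{C}(v)$ the unions of the blocks
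which are heavy for $R(v)$ and for $C(v)$, respectively. Then
$\widetilde{R}(v)\times\widetilde{C}(v)\subseteq K$, and the sets
\begin{displaymath}
R'(v):=R(v)\setminus\widetilde{R}(v),\qquad C'(v):=C(v)\setminus\widetilde{C}(v)
\end{displaymath}
have at most $\delta n$ elements each. Call $v$ {\em wide} if $|\widetilde{C}(v)|>n/8$.

The sets $C(v)$, $v\in V_r$, are the rows of $\xi_{r+1}\cdots\xi_L$. Left multiplication by a generator
permutes the rows or changes one of them. Hence the number of wide vertices changes by at most one between
consecutive layers. In the last layer the $C(v)$ are singletons, so there are no wide vertices. If no layer
has exactly $n/6$ wide vertices, then the first layer has fewer, and so $5n/6$ rows of $\xi$ have at most
$n/7$ elements each. Since $h(1/7)<3/5$, there are at most $2^{2n^2/3+n}$ such $\xi$.

For each of the other $\xi$, choose a layer $V$ with exactly $n/6$ wide vertices. Fix the partitions, the sets
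$K$ and $K\setminus\xi$, and the sets $\widetilde{R}(v)$, $\widetilde{C}(v)$, $R'(v)$, $C'(v)$ for all $v\in V$.
There are at most $2^{3h(2\delta)n^2+O(n)}$ ways to do this. As $\delta$ is arbitrarily small, it is enough to
show that at most $2^{24n^2/25}$ possibilities remain for $\xi\setminus K$. This is clear if $|K|\geq n^2/25$, so
we assume that $|K|<n^2/25$.

Let $U$ be a set of wide vertices of $V$ which is maximal subject to the condition that
$I':=\bigcup_{v\in U}R'(v)$ has at most $2|U|$ elements. By maximality, for any $e$ wide vertices outside $U$, the
sets $R'(v)$ together contain at least $2e$ rows outside $I'$. By Hall's theorem, we can assign to each wide
$v\notin U$ two rows from $R'(v)$ so that no row is assigned twice. Let $I_0$ be a set of $n/3$ rows which contains
$I'$ and all assigned rows. These choices depend only on the fixed data. Put
\begin{displaymath}
r_v:=|\widetilde{R}(v)\setminus I_0|/n,\qquad c_v:=|\widetilde{C}(v)|/n.
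\end{displaymath}
Then $r_v\leq 2/3$ and $r_vc_v\leq 1/25$. Let $J_0$ be the set of columns in which $K$ has more than $13n/24$
positions in rows outside $I_0$. Then $|J_0|\leq 24n/325$. We record the following information about $\xi$.

\begin{enumerate}[$($i$)$]
\item\label{up.1} The rows of $\xi$ indexed by $I_0$, and the sets $C(v)$ for wide $v\notin U$. If
$j\in\widetilde{C}(v)$ belongs to $C(v)$, then both rows assigned to $v$ have entry $1$ in column $j$. So these
three bits take at most five values, and the total cost is at most
$n^2/3+\log(5/4)\sum_{v\text{ wide}}c_vn$ bits.
\item\label{up.2} The sets $R(v)\setminus I_0$ for all $v\in V$. This costs $r_vn$ bits for each $v$.
\item\label{up.3} The sets $C(v)$ for those $v$ which are not wide and have $r_v\leq 13/24$. This costs at most
$n/8$ bits for each such $v$.
\item\label{up.4} The entries of $\xi$ in $((I\setminus I_0)\times J_0)\setminus K$. There are fewer than $n/8$ of
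them in each column of $J_0$, so this costs at most $3n^2/325$ bits.
\end{enumerate}

This information determines $\xi\setminus K$. Indeed, let $(i,j)\notin K$, $i\notin I_0$ and $j\notin J_0$. We have
to decide, for each $v\in V$, whether $(i,j)\in R(v)\times C(v)$. By \eqref{up.2}, we know whether $i\in R(v)$, and
$C'(v)$ is fixed. So we may assume that $i\in R(v)$ and $j\in\widetilde{C}(v)$. As $(i,j)\notin K$, we have
$i\in R'(v)$, and hence $v\notin U$. As $j\notin J_0$, we have $r_v\leq 13/24$. Thus $C(v)$ was recorded in
\eqref{up.1} or in \eqref{up.3}.

A vertex which is not wide costs at most $2n/3$ bits in \eqref{up.2} and \eqref{up.3} together. A wide vertex costs
at most $\big(c_v\log(5/4)+1/(25c_v)\big)n$ bits in \eqref{up.1} and \eqref{up.2}. This expression is convex in
$c_v\in[1/8,1]$ and is less than $0.362\,n$ at both ends. Altogether we use at most
\begin{displaymath}
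\Big(\frac13+\frac{0.362}{6}+\frac56\cdot\frac23+\frac{3}{325}\Big)n^2<0.959\,n^2<\frac{24}{25}\,n^2
\end{displaymath}
bits, as required.
\end{proof}

Theorems~\ref{thmmain} and~\ref{thmupper} show that not only $B_n$, but each of its large subsemigroups, needs very
many generators.

\begin{corollary}\label{corrank}
For every $c>24/25$ there is $c'>0$ such that, for all large $n$, each subsemigroup of $B_n$ with at least
$2^{cn^2}$ elements needs at least $2^{c'n^2}$ generators.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmmain} with $\sigma=(c-24/25)/2$ and take $c'=\sigma/N$.
\end{proof}

\begin{thebibliography}{HMSW}

\bibitem[AFKS]{AFKS} N.~Alon, E.~Fischer, M.~Krivelevich, M.~Szegedy; Efficient testing of large graphs.
Combinatorica {\bf 20} (2000), 451--476.

\bibitem[BD]{BD} P.~Bellenbaum, R.~Diestel; Two short proofs concerning tree-decompositions.
Combin. Probab. Comput. {\bf 11} (2002), 541--547.

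\bibitem[BDF]{BDF} A.~Brouwer, J.~Draisma, B.~Frenk; Lossy gossip and composition of metrics.
Discrete Comput. Geom. {\bf 53} (2015), 890--913.

\bibitem[DKR]{DKR} J.~D\'enes, K.~H.~Kim, F.~W.~Roush; Automata on one symbol. In: Studies in Pure
Mathematics, Birkh\"auser, 1983, 127--134.

\bibitem[De]{De} H.~M.~Devadze; Generating sets of the semigroup of all binary relations in a finite set.
Dokl. Akad. Nauk BSSR {\bf 12} (1968), 765--768.

\bibitem[EFR]{EFR} P.~Erd\H{o}s, P.~Frankl, V.~R\"odl; The asymptotic number of graphs not containing a fixed
subgraph and a problem for hypergraphs having no exponent. Graphs Combin. {\bf 2} (1986), 113--121.

\bibitem[FK]{FK} L.~Fleischer, M.~Kufleitner; Operations on weakly recognizing morphisms.
arXiv:1603.05376.

\bibitem[FrK]{FrK} A.~Frieze, R.~Kannan; Quick approximation to matrices and applications.
Combinatorica {\bf 19} (1999), 175--220.

\bibitem[HMSW]{HMSW} F.~Hivert, J.~D.~Mitchell, F.~L.~Smith, W.~A.~Wilson; Minimal generating sets for matrix
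monoids. arXiv:2012.10323.

\bibitem[HK]{HK} M.~Holzer, B.~K\"onig; On deterministic finite automata and syntactic monoid size.
Theoret. Comput. Sci. {\bf 327} (2004), 319--347.

\bibitem[Ki]{Ki} K.~H.~Kim; Boolean matrix theory and applications. Marcel Dekker, New York, 1982.

\bibitem[KR1]{KR1} K.~H.~Kim, F.~W.~Roush; On generating regular elements in the semigroup of binary relations.
Semigroup Forum {\bf 14} (1977), 29--32.

\bibitem[KR2]{KR2} K.~H.~Kim, F.~W.~Roush; Two-generator semigroups of binary relations.
J. Math. Psych. {\bf 17} (1978), 236--246.

\bibitem[Ko]{Ko} J.~Konieczny; A proof of Devadze's theorem on generators of the semigroup of Boolean matrices.
Semigroup Forum {\bf 83} (2011), 281--288.

\bibitem[KLS]{KLS} B.~Krawetz, J.~Lawrence, J.~Shallit; State complexity and the monoid of transformations of a
finite set. arXiv:math/0306416.

\bibitem[MS]{MS} V.~Mazorchuk, B.~Steinberg; Double Catalan monoids.
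J. Algebraic Combin. {\bf 36} (2012), 333--354.

\bibitem[Sz]{Sz} E.~Szemer\'edi; Regular partitions of graphs. In: Probl\`emes combinatoires et th\'eorie des
graphes (Orsay, 1976), CNRS, Paris, 1978, 399--401.

\bibitem[Th]{Th} R.~Thomas; A Menger-like property of tree-width: the finite case.
J. Combin. Theory Ser. B {\bf 48} (1990), 67--76.

\end{thebibliography}

\end{document}
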